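# Look-ahead removal by comparing heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelfriet, Maneth and Seidl proved that one can decide whether a total deterministic top-down tree transducer needs its regular look-ahead, provided that a *difference bound* is given or that the transducer is ultralinear and bounded erasing. We give a short, self-contained proof of both results. The difference bound comes from one pumping argument, which compares only the heights of two output subtrees. The argument does not use bounded erasing, and it extends to all finite-copying transducers.

## 1. Known results and what is new

A *dtla* is a deterministic top-down tree transducer with regular look-ahead, and a *dtop* is one without look-ahead. *Look-ahead removal* is the problem of deciding whether a given dtla is equivalent to some dtop, and of constructing such a dtop if there is one. All other terms are defined in Section 2.

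### Previous work

Choffrut [1] solved the problem for words. For trees, Engelfriet, Maneth and Seidl [3] proved two main theorems.

1. Look-ahead removal is solvable for total dtlas that are given together with a difference bound.
2. A total, ultralinear, bounded erasing dtla has the difference bound $1+4r(|Q|+2)^2|P|^2$. So look-ahead removal is solvable for this class.

Here $Q$ is the set of states, $P$ is the set of look-ahead states, and $r$ is the largest height of an axiom or right-hand side. *Bounded erasing* means that no cycle of rules produces empty output. They also treat output-monadic dtlas, which are ultralinear, and initialized depth-uniform dtlas.

Later work restricts the target transducer. Maneth and Seidl [6] decide whether a linear or uniform-copying dtla is equivalent to a dtop *of the same class*. Maneth, Seidl and Vu [7] decide whether a dtla is equivalent to a *linear* dtop, or to a homomorphism. These results allow partial transducers, but they answer different questions. I know of no proof of the two theorems above other than that of [3].

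### Results

**Theorem A.** *Given a total dtla $M$ and a difference bound for $M$, one can decide whether $M$ is equivalent to a dtop, and if so construct one.*

**Theorem B.** *Every total ultralinear dtla has the difference bound*
$$r\,\bigl(2|Q|(|Q|+1)|P|^2+1\bigr).$$
*Hence look-ahead removal is solvable for all total ultralinear dtlas.*

Theorem A is the first theorem of [3]. Theorem B is the second, with a smaller bound and without the hypothesis of bounded erasing. Section 6 extends Theorem B to finite-copying and to depth-uniform dtlas. As far as I know, the ultralinear case with unrestricted erasing and the finite-copying case are new.

### What makes the proof simpler

The proof of the second theorem in [3, §§7–9] develops links and origins, two auxiliary bounds and two dependency graphs. Its hardest step shows that two output branches do not split apart when a loop is pumped. That step is where bounded erasing is used.

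We never need to know whether the branches split. If the run that lags behind does not copy in a loop, then the height of its *whole* output subtree grows only at the speed of that loop. The leading run therefore cannot be faster. Section 3 uses this observation in place of all the machinery just listed.

The proof of the first theorem in [3, §§5–6] converts $M$ to a canonical normal form, tracks the difference bound through the conversion, and matches dtop states with difference tuples. In Section 4 we leave $M$ as it is and bound the size of an equivalent dtop by counting. The equivalence test that finishes the proof is classical. We prove it in Section 5, so no outside theorem is needed.

Several ideas are borrowed:

- Comparing two runs along a common loop is Choffrut's twinning idea [1].
- Difference bounds, pumping on pairs of states with a bit that locates the hole, and testing finitely many candidates all come from [3].
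- Lemma 2 is a non-effective version of the earliest normal form of [2].

Our algorithm is an exhaustive search, so it does not improve the running time of the direct construction in [3]. We do not settle the problem for arbitrary total dtlas.

## 2. Definitions

### Trees

Let $\Sigma$ and $\Delta$ be finite ranked alphabets, each with a nullary symbol. Let $T_\Sigma$ and $T_\Delta$ be their sets of finite trees, and fix a nullary $e\in\Sigma$.

Nodes are words of positive integers, and $u\le v$ means that $u$ is a prefix of $v$. The subtree of $t$ at $v$ is $t/v$. The height of $t$ is $\operatorname{ht}(t)$, and a leaf has height $0$. A *context* $C$ is a tree with exactly one leaf marked as a hole, and $C[s]$ is the result of filling the hole with $s$. Contexts are over $\Sigma$ unless stated otherwise.

A *difference node* of two trees $t,t'$ is a common node at which their labels differ, while their labels agree at all its proper prefixes. Let $d(t,t')$ be the largest height of $t/v$ or $t'/v$ over all difference nodes $v$, with $d(t,t)=0$.

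**Lemma 1.**

(a) *If $\operatorname{ht}(t/v)>d(t,t')$, then $v$ is a node of $t'$ with the same label as in $t$, and $\operatorname{ht}(t'/v)\ge \operatorname{ht}(t/v)-d(t,t')$.*

(b) $d(t,t'')\le d(t,t')+d(t',t'')$.

*Proof.* (a) Let $w$ be a deepest leaf of $t$ below $v$. Walk from the root towards $w$ in both trees. Stop at the first node $u$ where the labels differ, or at $u=w$ if there is none. Then $|w|-|u|\le d(t,t')<|w|-|v|$, so $v<u$. Since $u$ is a node of $t'$, both assertions follow.

(b) If $\operatorname{ht}(t/v)>d(t,t')+d(t',t'')$, two applications of (a) show that $v$ is not a difference node of $t$ and $t''$. The same holds with $t$ and $t''$ exchanged. ∎

### Transducers

A dtla $M$ consists of the following data:

- a finite set $Q$ of states;
- a complete deterministic bottom-up automaton with finite state set $P$, which assigns a *look-ahead state* $\delta(s)$ to each $s\in T_\Sigma$;
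- for each $p\in P$, an *axiom* $A(p)$, which is a $\Delta$-tree that may also have leaves $q(x_0)$ with $q\in Q$;
- for each $q\in Q$, each $a\in\Sigma$ of rank $k$ and all $p_1,\dots,p_k\in P$, at most one *rule*. Its right-hand side $\operatorname{rhs}(q,a,p_1,\dots,p_k)$ is a $\Delta$-tree that may also have leaves $q'(x_i)$ with $q'\in Q$ and $1\le i\le k$.

The semantics is
$$
\begin{aligned}
q(a(s_1,\dots,s_k))&=\operatorname{rhs}(q,a,\delta(s_1),\dots,\delta(s_k))\,[q'(x_i)\leftarrow q'(s_i)],\\
M(s)&=A(\delta(s))\,[q(x_0)\leftarrow q(s)].
\end{aligned}
$$
A dtop is a dtla with $|P|=1$. The dtla $M$ is *total* if $M(s)$ is defined for every $s\in T_\Sigma$. Two dtlas are *equivalent* if they compute the same function.

The dtla $M$ is *ultralinear* if there is a map $\mu:Q\to\mathbb N$ with the following property. Whenever $q'(x_i)$ occurs in the right-hand side of a rule for $q$, we have $\mu(q')\ge\mu(q)$, and if equality holds then $x_i$ occurs only once in that right-hand side.

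As in [3], we discard unreachable look-ahead states. So each $p\in P$ equals $\delta(s_p)$ for some tree $s_p$ of height at most $|P|$.

All transducers below are total. We add every missing rule, with a nullary output symbol as its right-hand side. No computation of $M$ uses these rules, and they preserve ultralinearity. Every state now computes a total function. If $r$ is the largest height of an axiom or right-hand side, then
$$\operatorname{ht}(q(s))\le r(\operatorname{ht}(s)+1).\tag{1}$$

### Difference bounds

Allow each $p\in P$ as an input leaf, with $\delta(p)=p$ and $q(p)=\langle q,p\rangle$, a new output leaf. Write $\tau\{s\}$ for the tree obtained from $\tau$ by replacing each leaf $\langle q,p\rangle$ with $q(s)$. Then
$$M(C[s])=M(C[p])\{s\}\qquad\text{whenever }\delta(s)=p.\tag{2}$$
Put
$$B(M)=\sup_{C,\,p,\,p'}\ d\bigl(M(C[p]),M(C[p'])\bigr).$$
A number $h\in\mathbb N$ is a *difference bound* for $M$ if $B(M)<\infty$ implies $B(M)\le h$.

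This is the definition of [3]. There, the subtrees at the difference nodes of these pairs of outputs are called *difference trees*. There are finitely many of them exactly when $B(M)<\infty$.

### Calls

A *call* of $M$ on an input $t$ is a triple $(u,q,y)$. It records that state $q$ is started at input node $u$ to produce the output subtree at $y$, so that $M(t)/y=q(t/u)$.

Formally, a leaf $q(x_0)$ at node $y$ of $A(\delta(t))$ gives the call $(\varepsilon,q,y)$. If the rule used by a call $(u,q,y)$ has the leaf $q'(x_i)$ at node $\gamma$, then that call *makes* the call $(ui,q',y\gamma)$. Three properties follow directly by induction.

**(C1)** Distinct calls at the same input node have incomparable output nodes.

**(C2)** Replace $t/u$ by a tree $z$ with the same look-ahead state. Then the calls at $u$ stay the same. The output changes only in that, for each call $(u,q,y)$, the subtree at $y$ becomes $q(z)$.

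**(C3)** For a node $w$ of $M(t)$, the calls with output node $\le w$ form a chain $(u_i,q_i,y_i)$, $0\le i\le m$, in which each call makes the next. Each of $|y_0|$, $|y_{i+1}|-|y_i|$ and $|w|-|y_m|$ is at most $r$. If there is no such call, then $|w|\le r$.

## 3. The difference bound: proof of Theorem B

Let $M$ be total and ultralinear, and suppose that $B=B(M)$ is finite. Put $\kappa=2|Q|(|Q|+1)|P|^2$.

Let $t=C[p]$ and $t'=C[p']$. Let $v$ be a difference node of $M(t)$ and $M(t')$, and let $w\ge v$ be a node of $M(t)$. We must show that
$$|w|-|v|\le r(\kappa+1).$$

Let $(u_i,q_i,y_i)$, $0\le i\le m$, be the chain of calls on $t$ that (C3) gives for $w$. If it is empty, we are done.

We follow the computation on $t'$ along the same input nodes. By (C1), at most one call on $t'$ at $u_i$ has output node $\le v$. If there is one, denote it by $(u_i,q'_i,y'_i)$. Otherwise put $q'_i=*$ and $y'_i=v$.

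If $q'_{i+1}\ne *$, then $q'_i\ne *$ and the $i$th of these calls makes the next one. So $y'_i\le y'_{i+1}$ in all cases. Both $y_i$ and $y'_i$ are prefixes of $w$. Define the *lead*
$$\ell_i=|y_i|-|y'_i|.$$
By (C3),
$$\ell_0\le r,\qquad \ell_{i+1}\le \ell_i+r,\qquad |w|-|v|\le \ell_m+r.\tag{3}$$

The *type* of $i$ consists of $q_i$, $q'_i$, $\delta(t/u_i)$, $\delta(t'/u_i)$, and one bit saying whether $C/u_i$ contains the hole. There are at most $\kappa$ types.

**Claim.** *If $i<j$ have the same type and $\ell_i>0$, then $\ell_j\le\ell_i$.*

*Proof.* Write $y_j=y_i\beta$ and $y'_j=y'_i\alpha$. Then $\ell_j-\ell_i=|\beta|-|\alpha|$, so we must show that $|\beta|\le|\alpha|$.

Let $D$ be the part of $C$ between $u_i$ and $u_j$, so that $C/u_i=D[C/u_j]$. Since the two bits agree, $D$ does not contain the hole of $C$. Replacing $D$ by $n$ nested copies $D^n$ therefore gives a context $C_n$. Put
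$$T_n=M(C_n[p]),\qquad T'_n=M(C_n[p']).$$
Then $d(T_n,T'_n)\le B$.

In each of $t$ and $t'$, the look-ahead states at $u_i$ and $u_j$ agree. So pumping preserves the look-ahead state at $u_i$ in both inputs, and (C2) applies at $u_i$.

We have $q_i(D[z])/\beta=q_i(z)$ whenever $\delta(z)=\delta(t/u_j)$. Hence $y_i\beta^n$ is a node of $T_n$. Since $\ell_i>0$, we also have $y'_i<y_i$. Therefore
$$\operatorname{ht}(T_n/y'_i)\ge n|\beta|.\tag{4}$$

*Case 1: $q'_i=*$.* Then $v=y'_i<y_i$. No call at $u_i$ has output node $\le v$. On $t$ this holds by (C1), and on $t'$ it holds by the definition of $*$. By (C2), pumping changes no label at a node $\le v$ in either output. So $v$ is a difference node of $T_n$ and $T'_n$. Now (4) gives $n|\beta|\le B$ for all $n$, so $|\beta|=0$.

*Case 2: $q'_i=q'_j=q\in Q$.* Along the calls on $t'$ from index $i$ to index $j$, the value of $\mu$ never decreases and returns to $\mu(q)$. So it is constant. By ultralinearity, each rule used on the way makes exactly one call at the next node towards $u_j$.

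Hence there is a fixed context $E$ over $\Delta$, with its hole at $\alpha$, such that $q(D[z])=E[q(z)]$ whenever $\delta(z)=\delta(t'/u_j)$. Taking $z=t'/u_j$, we get $T'_n/y'_i=q(D^n[z])=E^n[q(z)]$. Thus
$$\operatorname{ht}(q(D^n[z]))\le n|\alpha|+O(1)\qquad(n\to\infty).\tag{5}$$
By (4), Lemma 1(a) and (5),
$$n|\beta|\ \le\ \operatorname{ht}(T_n/y'_i)\ \le\ \operatorname{ht}(T'_n/y'_i)+B\ \le\ n|\alpha|+O(1).$$
So $|\beta|\le|\alpha|$. ∎

Call $i$ a *record* if $\ell_i>\max(0,\ell_0,\dots,\ell_{i-1})$. By the Claim, distinct records have distinct types. By (3), each record raises this maximum by at most $r$. So $\ell_m\le r\kappa$, and (3) gives $|w|-|v|\le r(\kappa+1)$.

This proves the bound in Theorem B. The last sentence of Theorem B then follows from Theorem A. ∎

## 4. Counting states: proof of Theorem A

Call a function $g:T_\Sigma\to T_\Delta$ *open* if the root label of $g(s)$ is not the same for all $s$. A *residual* of $f:T_\Sigma\to T_\Delta$ is an open function of the form $s\mapsto f(C[s])/v$, where $v$ is a node of $f(C[s])$ for every $s$.

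**Lemma 2.** *If a total function $f$ is computed by a dtop, then it is computed by a dtop whose states compute pairwise distinct residuals of $f$.*

*Proof.* Every function $g:T_\Sigma\to T_\Delta$ can be written as a $\Delta$-term in open functions, which we call its *expansion*. Indeed, if $g$ is not open, then $g(s)=\sigma(g_1(s),\dots,g_k(s))$ for a fixed $\sigma\in\Delta$, and we expand the $g_i$ in turn. This terminates because the height of the value at $e$ decreases.

Let $N$ be a dtop for $f$. Let $G$ be the finite set of open functions that occur in the expansions of the states of $N$. In the axiom and the right-hand sides of $N$, replace each leaf $q(x_i)$ by the expansion of $q$, applied to $x_i$.

We define a dtop with state set $G$ and the expanded axiom. For $g\in G$, choose a state $q$ of $N$ whose expansion has $g$ at some node $v$. For $a\in\Sigma$, let $\zeta$ be the expanded right-hand side for $q$ and $a$.

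The labels of $q(a(s_1,\dots,s_k))$ at the proper prefixes of $v$ do not depend on $s_1,\dots,s_k$. So $\zeta$ has no leaf $g'(x_i)$ at such a prefix, because every $g'\in G$ is open. Hence $v$ is a node of $\zeta$. We take $\zeta/v$ as the right-hand side for $g$ and $a$. By induction on the input, each state $g$ computes the function $g$, so the new dtop computes $f$.

Delete the states that are not reachable from the axiom. The remaining states are residuals, by induction on reachability:

- If $g(x_0)$ occurs at node $v$ of the axiom, then $g(s)=f(s)/v$.
- Suppose that $g(s)=f(C[s])/v$, and that $g'(x_i)$ occurs at node $\gamma$ of the right-hand side for $g$ and $a$. Then $g'(s)=f(C[a(e,\dots,s,\dots,e)])/v\gamma$, with $s$ in position $i$. ∎

*Proof of Theorem A.* Let $h$ be the given difference bound. Suppose that $M$ is equivalent to a dtop $N$. We show that $M$ is then equivalent to a dtop whose size is bounded by a number computable from $M$ and $h$.

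**Step 1: $B(M)\le h$.** Let $o$ be the only look-ahead state of $N$. Consider the five trees
$$M(C[p]),\quad M(C[s_p])=N(C[s_p]),\quad N(C[o]),\quad N(C[s_{p'}])=M(C[s_{p'}]),\quad M(C[p']).$$
By (1) and (2), applied to $M$ and to $N$, the distance $d$ between consecutive trees is bounded independently of $C$. Lemma 1(b) gives $B(M)<\infty$, and hence $B(M)\le h$.

**Step 2: residuals have short descriptions.** Let $g(s)=M(C[s])/v$ be a residual, and let $p\in P$. We claim that
$$g(s)=\tau\{s\}/\gamma\qquad\text{for all $s$ with }\delta(s)=p,\tag{6}$$
where $\tau$ is a tree of height at most $h$ over $\Delta\cup(Q\times\{p\})$, and $\gamma$ is $\varepsilon$ or a node of some $q(s_p)$.

Suppose first that $v$ is a node of $M(C[p])$. Take $\tau=M(C[p])/v$ and $\gamma=\varepsilon$, so that (6) holds by (2). If $\operatorname{ht}(\tau)>h$, then the root label of $\tau$ lies in $\Delta$. By Step 1 and Lemma 1(a), $v$ has this label in every $M(C[p'])$, and so in every $M(C[s])$. This is impossible because $g$ is open.

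Suppose now that $v$ is not a node of $M(C[p])$. By (2), $v=y\gamma$, where $y$ is a leaf of $M(C[p])$ with a label $\langle q,p\rangle$ and $\gamma$ is a node of $q(s_p)$. Take $\tau=\langle q,p\rangle$. This proves the claim.

A residual is thus determined by one pair $(\tau,\gamma)$ for each $p\in P$. The number $K$ of such families of pairs is finite and computable from $M$ and $h$. So there are at most $K$ residuals. By (1) and (6), each residual $g$ satisfies $\operatorname{ht}(g(s))\le h+r(\operatorname{ht}(s)+1)$.

**Step 3: search.** The dtop given by Lemma 2 has at most $K$ states. Its right-hand side for $g$ and $a$ has height at most $\operatorname{ht}(g(a(e,\dots,e)))\le h+2r$. Its axiom has height at most $\operatorname{ht}(M(e))\le 2r$.

Up to renaming of states, only finitely many dtops with all rules present obey these bounds. The algorithm lists them and tests each for equivalence with $M$, using Lemma 4 below. It returns an equivalent one if it finds one. Otherwise $M$ is equivalent to no dtop. ∎

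## 5. The equivalence test

Equivalence of dtlas is known to be decidable [5, 2], and [3] cites this fact at the same point of the argument. For completeness we prove the case we need. The proof combines Moore's stabilization argument for automata with the chain condition for term equations, which is used in program analysis, for example in [8].

An *equation* is a pair of $\Delta$-terms with variables. The variables take values in $T_\Delta$.

**Lemma 3.** *Let $\eta_1,\dots,\eta_k$ be equations in $\nu$ variables that have a common solution. Suppose that for each $i$ some assignment satisfies $\eta_1,\dots,\eta_{i-1}$ but not $\eta_i$. Then $k\le\nu$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. The two sides of $\eta_1$ are different terms, so they have a difference node. Since $\eta_1$ is solvable in finite trees, the subterms at that node are a variable $x$ and a term $\theta$ not containing $x$. Every solution of $\eta_1$ satisfies $x=\theta$. So substituting $\theta$ for $x$ in $\eta_2,\dots,\eta_k$ gives $k-1$ equations in $\nu-1$ variables that satisfy the hypotheses. ∎

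**Lemma 4.** *Let the dtla $M$ and the dtop $N$ have all rules present and $\nu$ states altogether. If they agree on all inputs of height at most $|P|(\nu+1)$, then they are equivalent.*

*Proof.* Regard $N$ as a dtla that has the look-ahead automaton of $M$ and ignores it. Use the $\nu$ states as variables. Say that an equation *holds at* $s$ if the assignment $q\mapsto q(s)$ satisfies it.

Let $\mathcal E_m(p)$ be the set of equations that hold at all $s\in T_\Sigma$ with $\delta(s)=p$ and $\operatorname{ht}(s)\le m$. These sets decrease as $m$ grows. Call $m$ *stable* if $\mathcal E_m(p)=\mathcal E_{m+1}(p)$ for all $p$.

*If $m$ is stable, then so is $m+1$.* Let $\eta\in\mathcal E_{m+1}(p)$. Fix $a\in\Sigma$ and look-ahead states $p_1,\dots,p_k$ for its children that lead to $p$. Consider trees $s_i$ with $\delta(s_i)=p_i$. By the rules, the statement that $\eta$ holds at $a(s_1,\dots,s_k)$ is one fixed equation in the values $q(s_i)$. It is true whenever all $s_i$ have height at most $m$.

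With all arguments except $s_i$ fixed, this is an equation required to hold at $s_i$. By stability we may therefore raise the height bound from $m$ to $m+1$, one argument at a time. Hence $\eta\in\mathcal E_{m+2}(p)$.

*Some $m\le |P|(\nu+1)$ is stable.* Fix $p$. Suppose that $m_1>\dots>m_k\ge|P|$ and $\eta_i\in\mathcal E_{m_i}(p)\setminus\mathcal E_{m_i+1}(p)$. All the $\eta_i$ hold at $s_p$. Each $\eta_i$ fails at some tree with look-ahead state $p$ and height at most $m_i+1$, and $\eta_1,\dots,\eta_{i-1}$ hold at that tree. Lemma 3 gives $k\le\nu$. So at most $|P|\nu$ numbers $m\ge|P|$ are unstable, which proves the assertion.

Take such a stable $m$. For each $p$, the equation between the $p$-axiom of $M$ and the axiom of $N$ lies in $\mathcal E_m(p)$ by hypothesis. It therefore lies in $\mathcal E_{m'}(p)$ for all $m'\ge m$. So $M(s)=N(s)$ for every $s$. ∎

This completes the proofs of Theorems A and B.

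## 6. Two further classes

A dtla is *finite-copying* [4] if, for some $k$, it makes at most $k$ calls at each node of each input. It is *depth-uniform* [3] if, for each $a\in\Sigma$ and each $i$, all leaves $q(x_i)$ in all right-hand sides for $a$ have the same depth. Adding the missing rules as in Section 2 preserves both properties.

**Theorem C.** *Theorem B holds, with the same bound, for total finite-copying dtlas and for total depth-uniform dtlas.*

*Proof.* Ultralinearity was used only to obtain (5). Keep $q$, $D$, $\alpha$ and $z=t'/u_j$ as in Case 2 of the Claim, and put $\pi=\delta(z)$. Then $\delta(D[\pi])=\pi$, and $q(D[\pi])$ has the leaf $\langle q,\pi\rangle$ at $\alpha$. To obtain (5), it suffices to find numbers $H_n\ge\operatorname{ht}(q(D^n[z]))$ and a constant $c$ such that
$$H_{n+1}\le\max(H_n+|\alpha|,\ c).\tag{7}$$

Suppose that $M$ is depth-uniform. For every state $\bar q$, all leaves of $\bar q(D[\pi])$ with labels in $Q\times\{\pi\}$ have depth $|\alpha|$. So $H_n=\max_{\bar q\in Q}\operatorname{ht}(\bar q(D^n[z]))$ satisfies (7).

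Suppose that $M$ is finite-copying. Let $\langle \bar q_1,\pi\rangle,\dots,\langle \bar q_l,\pi\rangle$ be the leaves of $q(D[\pi])$ with labels in $Q\times\{\pi\}$, other than the one at $\alpha$. For a state $\bar q$, let $b_n(\bar q)$ be the number of leaves of $\bar q(D^n[\pi])$ with labels in $Q\times\{\pi\}$. Then
$$b_{n+1}(q)=b_n(q)+b_n(\bar q_1)+\dots+b_n(\bar q_l).$$
The sequence $b_n(q)$ is bounded, because it counts calls at a single node of the input $C_n[s_{p'}]$. So there is an $n_0$ with $b_{n_0}(\bar q_\lambda)=0$ for all $\lambda$. It follows that $\bar q_\lambda(D^n[z])=\bar q_\lambda(D^{n_0}[\pi])$ for all $n\ge n_0$. The trees $\bar q_\lambda(D^n[z])$ thus have bounded height, and $H_n=\operatorname{ht}(q(D^n[z]))$ satisfies (7). ∎
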